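\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\fun}[1]{\mathsf{#1}}
\newcommand{\fT}{\fun{T}}
\newcommand{\fL}{\fun{L}}
\newcommand{\fP}{\fun{P}}
\newcommand{\fS}{\fun{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Luk}{\textup{\L}_3}

\title{An Exact Hennessy-Milner Theorem\\ for Logic-Induced Bisimulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

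\begin{document}

\maketitle

\begin{abstract}
De Groot, Hansen and Kurz attach a notion of $\rho$-bisimulation to every
coalgebraic modal logic $(\fL,\rho)$ over a dual adjunction. They prove, under three
further hypotheses, that logical equivalence is a $\rho$-bisimulation on state spaces
at which the adjunction is a duality, and they ask whether this restriction can be
dropped when the coalgebra functor $\fT$ is finitary. We answer the question by
replacing all of these hypotheses with one Stone-Weierstrass condition on $\fL$ at the
finitely presentable objects. The condition yields the Hennessy-Milner property for all
finitary $\fT$ and all state spaces, and under mild assumptions on the adjunction it is
also necessary. Over Boolean algebras and over vector spaces it holds for every $\fL$.
There we show that finitarity is the exact requirement as well: $\fT$ is finitary if and
only if every logic for $\fT$ has the Hennessy-Milner property.
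\end{abstract}

\section{Introduction}\label{sec:intro}

This paper determines how far the Hennessy-Milner theorem for logic-induced
bisimulations extends. We work with coalgebras for a functor $\fT$ on a category
$\cat C$ of state spaces, and with logics $(\fL,\rho)$ over a dual adjunction
$\fP:\cat C\rightleftarrows\cat A:\fS$. The classical theorem \cite{HM} and its
coalgebraic versions \cite{Pat,Sch,Kli} start from a given equivalence of states and
require modalities strong enough to capture it. Bakhtiari and Hansen \cite{BH} start
from the modalities instead and derive a notion of bisimulation from them. They prove a
Hennessy-Milner theorem for finitary set functors and Boolean logics given by predicate
liftings.

De Groot, Hansen and Kurz \cite{GHK} extend this notion to arbitrary dual adjunctions,
under the name \emph{$\rho$-bisimulation}. Their main theorem
(Theorem~\ref{thm:GHK} below) states that logical equivalence is a $\rho$-bisimulation
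if the state space lies in the subcategory $\cat C'$ on which the adjunction is a
duality. It also needs $\cat C'$ to be closed under quotients, $\fS$ to be faithful and
$\fL$ to preserve epis. In the standard examples $\cat C'$ consists of finite sets or
finite-dimensional spaces, and \cite[Section~5]{GHK} asks whether the restriction to
$\cat C'$ can be dropped for finitary $\fT$. We treat a more general question:
\begin{center}
For exactly which $\fL$, and for exactly which $\fT$,\\
is logical equivalence always a $\rho$-bisimulation?
\end{center}

Section~\ref{sec:cml} fixes the setting. In Section~\ref{sec:hm} we introduce the
\emph{Stone-Weierstrass property} of $\fL$ at an object of $\cat C$ and derive from it
a Hennessy-Milner theorem (Theorem~\ref{thm:hm}) that uses none of the hypotheses
above. It contains the theorem of \cite{GHK}. It also shows that the restriction to
$\cat C'$ can be dropped for finitary $\fT$ whenever $\cat C$ is locally finitely
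presentable and $\cat C'$ contains the finitely presentable objects
(Corollary~\ref{cor:answer}).

The main results are the converses in Section~\ref{sec:nec}. They concern models,
that is, coalgebras with a valuation of atoms. Under two mild assumptions, $\fL$ has
the Hennessy-Milner property for all finitary $\fT$ and all $\rho$ \emph{if and only
if} it has the Stone-Weierstrass property at the inhabited finitely presentable objects
(Theorem~\ref{thm:exact}). The same holds for $\kappa$-accessible and for arbitrary
$\fT$. This gives the exact class of adjunctions for which the question of \cite{GHK}
has a positive answer (Corollary~\ref{cor:classes}). It also shows that preservation of
epis cannot be omitted from their theorem. Along the way we settle the problem in
\cite[Remark~4.6]{GHK}: the functor of positive modal logic does not preserve epis.
Finally, for the Boolean and the linear adjunction, we prove that $\fT$ is finitary
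\emph{if and only if} all its logics have the Hennessy-Milner property
(Theorem~\ref{thm:functor}).

\paragraph{Related work}
Restricting a pair of transitions to a finite part of the state space is the standard
step in expressivity proofs \cite{Pat,Sch,Kli,BH}, and Theorem~\ref{thm:hm} uses it.
Comparing a family of predicates with its closure is also a known idea. It appears in
the approximating families of Komorida et al.\ \cite{KKKRH}, which build on the
fibrational approach of Kupke and Rot \cite{KR}, and in the compatibility condition of
Beohar et al.\ \cite{BGKM}. Stone-Weierstrass conditions for quantale-valued logics are
used by Forster et al.\ \cite{FGHNSW}; see \cite{GNRSW} for a recent heterogeneous
quantitative theorem. These works concern a given system or a given lifting of $\fT$.
Our condition involves only $\fL$ and the adjunction. To our knowledge, the
characterisations of $\fL$ and $\fT$ in Section~\ref{sec:nec} have no earlier
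counterpart.

\section{Coalgebraic modal logic}\label{sec:cml}

We use the framework of \cite{GHK} and refer to \cite{AR} for locally presentable
categories. Throughout, $\kappa$ is an infinite regular cardinal. A functor is
\emph{$\kappa$-accessible} if it preserves $\kappa$-filtered colimits, and
\emph{finitary} if this holds for $\kappa=\omega$. Initial and terminal objects are
written $0$ and $1$. An object $X$ is \emph{inhabited} if there is a morphism $1\to X$.
The coproduct of $I$ copies of $Z$ is $I\cdot Z$.

\paragraph{Logical connections}
Fix contravariant functors $\fP:\cat C\rightleftarrows\cat A:\fS$ with a natural
bijection $\cat C(X,\fS A)\cong\cat A(A,\fP X)$, denoted by $(-)^\sharp$ in both
directions. Then $\fP$ turns colimits into limits and jointly epic families into
jointly monic ones. Let $\cat C'$ consist of those $X$ whose unit $X\to\fS\fP X$ is
invertible. As in \cite{GHK}, we require pullbacks in $\cat C$, and either pullbacks in
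$\cat A$ or pushouts in $\cat C$.

Two connections will recur. The \emph{Boolean connection}
$\cat{Set}\rightleftarrows\cat{BA}_\kappa$ sends a set to its powerset, regarded as a
Boolean algebra with joins of fewer than $\kappa$ elements. For $\kappa=\omega$ this is
classical propositional logic. The \emph{linear connection}
$\cat{Vec}_\Bbbk\rightleftarrows\cat{Vec}_\Bbbk$ takes dual spaces over a field $\Bbbk$.

\paragraph{Logics and models}
A \emph{logic} for $\fT:\cat C\to\cat C$ consists of a functor $\fL:\cat A\to\cat A$
and a natural transformation $\rho:\fL\fP\to\fP\fT$. A coalgebra $\gamma:X\to\fT X$
induces the $\fL$-algebra $\gamma^*=\fP\gamma\circ\rho_X$ on $\fP X$.

We say that $\fL$ \emph{has free algebras} if $\cat A$ has finite coproducts and, for
each object $A$ of atoms, the functor $A+\fL(-)$ has an initial algebra
$[\iota,\alpha]:A+\fL\Phi\to\Phi$. This holds if $\cat A$ is locally presentable and
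$\fL$ is accessible. The map $[\iota,\alpha]$ is invertible by Lambek's lemma. A
\emph{model} is a coalgebra $(X,\gamma)$ with a valuation $\nu:A\to\fP X$. Its
\emph{semantics} is the unique $s:\Phi\to\fP X$ with
\[
  s\circ\iota=\nu
  \qquad\text{and}\qquad
  s\circ\alpha=\gamma^*\circ\fL s .
\]
\emph{Logical equivalence} is the kernel pair of $s^\sharp:X\to\fS\Phi$. Taking $A=0$
gives the definitions of \cite{GHK}. Conversely, if $\cat C$ has products, a model is
a coalgebra for $\fS A\times\fT$, and its logic is $A+\fL$. So models stay within the
setting of \cite{GHK}.

\paragraph{Kernels and closures}
Let $f:A\to\fP X$. For $x,x':W\to X$ write $x\equiv_f x'$ if
$\fP x\circ f=\fP x'\circ f$. This holds precisely when $(x,x')$ factors through the
kernel pair $(B_f,\pi,\pi')$ of $f^\sharp$. The \emph{dual span} of $B_f$ is the
pullback of $\fP\pi$ and $\fP\pi'$. Since $\pi$ and $\pi'$ have a common section, the
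two legs of this pullback coincide and form the equaliser of $\fP\pi$ and $\fP\pi'$. We
denote this equaliser by
\[
  \ov f:\ov A\to\fP X
\]
and call it the \emph{closure} of $f$. It consists of the predicates that are invariant
under $\equiv_f$. More precisely, for every $f':A'\to\fP X$,
\begin{equation}\label{eq:closure}
  f'\text{ factors through }\ov f
  \quad\text{iff}\quad
  x\equiv_f x'\text{ implies }x\equiv_{f'}x'\text{ for all }x,x'.
\end{equation}
In particular $f=\ov f\circ h_f$ for a unique $h_f:A\to\ov A$. We call $f$
\emph{separating} if $f^\sharp$ is monic. In that case $\ov f=\id_{\fP X}$.

\paragraph{Logic-induced bisimulations}
We need the definition of a $\rho$-bisimulation \cite[Definition~3.1]{GHK} only for
kernel pairs. It says that $B_f$ is a \emph{$\rho$-bisimulation} on $(X,\gamma)$ if
\begin{equation}\label{eq:bis}
  \fP\pi\circ\gamma^*\circ\fL\ov f=\fP\pi'\circ\gamma^*\circ\fL\ov f .
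\end{equation}
A logic with free algebras has the \emph{Hennessy-Milner property} if logical
equivalence is a $\rho$-bisimulation on each of its models. Logical equivalence is then
the largest $\rho$-bisimulation that respects the valuation, because all of these
preserve truth \cite[Proposition~3.7]{GHK}. The result that we improve is the following.

\begin{theorem}[{\cite[Theorem~4.4]{GHK}}]\label{thm:GHK}
Assume that morphisms with domain in $\cat C'$ have (regular epi, mono)-factorisations,
that $\cat C'$ is closed under regular quotients, that $\fS$ is faithful and that $\fL$
preserves epis. Then logical equivalence is a $\rho$-bisimulation on every coalgebra
$(X,\gamma)$ with $X\in\cat C'$.
\end{theorem}

\section{Beyond the dual equivalence}\label{sec:hm}

\subsection{Definition and first examples}

Our condition says that, under one layer of modalities, a family of predicates
determines as much as its closure does.

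\begin{definition}\label{def:SW}
The functor $\fL$ has the \emph{Stone-Weierstrass property at} $F\in\cat C$ if for all
$f:A\to\fP F$ and all $u,v:\fL\fP F\to\fP W$,
\begin{equation}\tag{SW}\label{eq:SW}
  u\circ\fL f=v\circ\fL f
  \quad\text{implies}\quad
  u\circ\fL\ov f=v\circ\fL\ov f .
\end{equation}
\end{definition}

Neither $\fT$ nor $\rho$ occurs in this definition. For separating $f$, the condition
says that $\fS\fL f$ is monic.

\begin{lemma}\label{lem:SW}
Let $f:A\to\fP F$.
\begin{enumerate}
\item[(i)] If $\ov f$ factors through $f$, then \eqref{eq:SW} holds for every $\fL$.
\item[(ii)] If $\fL h_f$ is epic, then \eqref{eq:SW} holds.
\item[(iii)] Let $f^\sharp=m\circ e$ with $e:F\to Q$ a regular epi and $m$ monic. Then
  $\ov f=\fP e$, and $h_f=m^\sharp:A\to\fP Q$ is separating. If moreover $Q\in\cat C'$
  and $\fS$ is faithful, then $h_f$ is epic.
\end{enumerate}
\end{lemma}
\begin{proof}
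Items (i) and (ii) are immediate. In (iii), $B_f$ is also the kernel pair of $e$, so
$e$ is its coequaliser and $\fP e$ is the equaliser of $\fP\pi$ and $\fP\pi'$.
Transposing $f^\sharp=m\circ e$ gives $f=\fP e\circ m^\sharp$. Finally, $m$ is the unit
of $Q$ followed by $\fS h_f$. If this unit is invertible then $\fS h_f$ is monic, and
faithfulness of $\fS$ makes $h_f$ epic.
\end{proof}

\begin{example}\label{ex:bool}
Over the Boolean connection, \emph{every} $\fL$ has the Stone-Weierstrass property at
every nonempty set $F$ with $|F|<\kappa$. Given $f:A\to\fP F$, let $Q$ be the set of
$\equiv_f$-classes, so that $\ov A=\fP Q$. Each class $q$ is an intersection of fewer
than $\kappa$ sets in the image of $f$. Hence $q=f(a_q)$ for some $a_q\in A$.
Well-order $Q$ and replace $a_q$ by $a_q\wedge\neg\bigvee_{q'<q}a_{q'}$. Then add the
complement of $\bigvee_q a_q$ to the first $a_q$. The $a_q$ are now pairwise disjoint
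with join $\top$, and their images under $f$ are unchanged. So
$E\mapsto\bigvee_{q\in E}a_q$ is a morphism $\fP Q\to A$ whose composite with $f$ is
$\ov f$. Apply Lemma~\ref{lem:SW}(i).
\end{example}

\begin{example}\label{ex:vec}
Over the linear connection, every $\fL$ has the Stone-Weierstrass property at every
finite-dimensional $F$. Indeed, $\ov A$ is the double annihilator of the image of $f$,
which is the image itself. So $h_f$ is surjective, and therefore has a section.
\end{example}

\begin{example}\label{ex:mod}
Let $R$ be an integral domain, let $\cat C=\cat A$ be the category of $R$-modules, and
let $\fP=\fS=\operatorname{Hom}(-,R)$. Consider multilinear modalities, that is,
$\fL D=\bigoplus_i D^{\otimes n_i}$ with all $n_i$ finite. Let $F$ be finitely
generated. Applying the double annihilator argument over the field of fractions shows
that every element of $\ov A$ has a nonzero multiple in the image of $h_f$. The same is
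then true of $\fL\ov A$ and $\fL h_f$. Since $\fP W$ is torsion-free, \eqref{eq:SW}
follows. For $R=\mathbb Z$, the functor $\fS$ is not faithful and $\cat C'$ is not
closed under quotients, so Theorem~\ref{thm:GHK} does not apply.
\end{example}

\subsection{Hennessy-Milner type theorem}

In place of a restriction on the state space, we ask that any two transitions be
supported on one small object.

\begin{definition}
Let $\K$ be a class of objects of $\cat C$. The functor $\fT$ is \emph{$\K$-bounded at}
$X$ if for all $y,y':B\to\fT X$ there is a jointly epic family of morphisms $w:W\to B$
such that, for each $w$, there is a $g:F\to X$ with $F\in\K$ for which both $y\circ w$
and $y'\circ w$ factor through $\fT g$.
\end{definition}

If $X\in\K$, then every $\fT$ is $\K$-bounded at $X$: take $w$ and $g$ to be identities.

\begin{theorem}\label{thm:hm}
Let $(\fL,\rho)$ be a logic for $\fT$ and let $(X,\gamma)$ be a coalgebra. Suppose that
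$\fL$ has the Stone-Weierstrass property at all objects of $\K$ and that $\fT$ is
$\K$-bounded at $X$. Then $B_s$ is a $\rho$-bisimulation for every $\fL$-algebra
morphism $s:(D,\beta)\to(\fP X,\gamma^*)$. In particular, logical equivalence is a
$\rho$-bisimulation for every valuation on $(X,\gamma)$.
\end{theorem}
\begin{proof}
Let $\pi,\pi'$ be the projections of $B_s$, and apply boundedness to $\gamma\circ\pi$
and $\gamma\circ\pi'$. The resulting morphisms $\fP w$ are jointly monic, so it is
enough to prove \eqref{eq:bis} after composing with each $\fP w$. Fix $w:W\to B_s$.
Choose $g:F\to X$ with $F\in\K$, and $t,t':W\to\fT F$, such that
\[
  \gamma\circ\pi\circ w=\fT g\circ t
  \qquad\text{and}\qquad
  \gamma\circ\pi'\circ w=\fT g\circ t'.
\]
Put $u=\fP t\circ\rho_F$, $v=\fP t'\circ\rho_F$ and $f=\fP g\circ s$. Naturality of
$\rho$ gives
\begin{equation}\label{eq:local}
  \fP w\circ\fP\pi\circ\gamma^*=u\circ\fL\fP g
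  \qquad\text{and}\qquad
  \fP w\circ\fP\pi'\circ\gamma^*=v\circ\fL\fP g .
\end{equation}
Since $\gamma^*\circ\fL s=s\circ\beta$ and $\fP\pi\circ s=\fP\pi'\circ s$, we obtain
\[
  u\circ\fL f
  =\fP w\circ\fP\pi\circ s\circ\beta
  =\fP w\circ\fP\pi'\circ s\circ\beta
  =v\circ\fL f .
\]
Hence $u\circ\fL\ov f=v\circ\fL\ov f$ by \eqref{eq:SW}.

Next, $\fP g\circ\ov s$ factors through $\ov f$ by \eqref{eq:closure}. Indeed,
$x\equiv_f x'$ means $g\circ x\equiv_s g\circ x'$, and this implies
$g\circ x\equiv_{\ov s}g\circ x'$. Therefore
$u\circ\fL\fP g\circ\fL\ov s=v\circ\fL\fP g\circ\fL\ov s$. By \eqref{eq:local}, this is
\eqref{eq:bis} composed with $\fP w$.
\end{proof}

\begin{corollary}\label{cor:acc}
Let $\cat C$ be locally $\kappa$-presentable and let $\fT$ be $\kappa$-accessible. If
$\fL$ has the Stone-Weierstrass property at all $\kappa$-presentable objects, then the
conclusion of Theorem~\ref{thm:hm} holds for every coalgebra. If every object of
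$\cat C$ is inhabited or initial, it suffices to have the property at the inhabited
$\kappa$-presentable objects.
\end{corollary}
\begin{proof}
The object $X$ is the $\kappa$-filtered colimit of all $g:F\to X$ with $F$
$\kappa$-presentable, and $\fT$ preserves this colimit. So any two morphisms from a
$\kappa$-presentable $W$ to $\fT X$ factor through a common $\fT g$. The morphisms from
$\kappa$-presentable objects into any $B$ are jointly epic. This proves boundedness.

For the second claim, suppose first that $X$ is not inhabited. Then neither is $B_s$.
So $B_s$ is initial, $\pi=\pi'$, and \eqref{eq:bis} is trivial. If $X$ is inhabited,
there is some $g':F'\to X$ with $F'$ inhabited and $\kappa$-presentable: otherwise $X$
is a colimit of initial objects, hence initial, and $g'=\id_X$ qualifies. Any
$g:F\to X$ with $F$ initial factors through $g'$ and can be replaced by it.
\end{proof}

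We can now answer the question of \cite{GHK}.

\begin{corollary}\label{cor:answer}
Under the assumptions of Theorem~\ref{thm:GHK}, logical equivalence is a
$\rho$-bisimulation on $(X,\gamma)$ whenever $\fT$ is $\cat C'$-bounded at $X$. This
includes all $X\in\cat C'$. It includes all $X\in\cat C$ if $\cat C$ is locally
finitely presentable, its finitely presentable objects lie in $\cat C'$, and $\fT$ is
finitary.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:SW}(ii) and (iii), $\fL$ has the Stone-Weierstrass property at all
objects of $\cat C'$. Apply Theorem~\ref{thm:hm} and Corollary~\ref{cor:acc}.
\end{proof}

Some assumption on the finitely presentable objects is needed. Trace logic satisfies
the assumptions of Theorem~\ref{thm:GHK} with $\cat C'$ empty \cite[Example~4.8]{GHK},
and the finite processes $a(b+c)$ and $ab+ac$ are trace equivalent but not
$\rho$-bisimilar. Corollary~\ref{cor:classes} will give the exact assumption.

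The hypotheses can also be checked one modality at a time.

\begin{proposition}\label{prop:union}
For each $i$ in an index set, let $(\fL_i,\rho_i)$ be a logic for $\fT_i$. Let
$m_i:\fL_i\to\fL$ and $q_i:\fT\to\fT_i$ be natural transformations with
$\rho\circ m_i\fP=\fP q_i\circ\rho_i$, such that the $m_i$ are jointly epic at each
object. If the conclusion of Theorem~\ref{thm:hm} holds for each $(\fL_i,\rho_i)$ on
$(X,q_{i,X}\circ\gamma)$, then it holds for $(\fL,\rho)$ on $(X,\gamma)$.
\end{proposition}
\begin{proof}
We have $(q_{i,X}\circ\gamma)^*=\gamma^*\circ m_{i,\fP X}$. So $s$ is an
$\fL_i$-algebra morphism from $(D,\beta\circ m_{i,D})$ to this algebra, and $B_s$ is a
$\rho_i$-bisimulation. By naturality of $m_i$, this says that the two sides of
\eqref{eq:bis} agree after precomposition with $m_{i,\ov D}$. These morphisms are
jointly epic.
\end{proof}

\begin{example}
Linear weighted automata over an alphabet $\Sigma$ are coalgebras for
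$\Bbbk\times(-)^\Sigma$. The atom-free formulas are built from the output and one
linear modality for each letter, and each of these only sees a finitary factor of the
functor. By Example~\ref{ex:vec} and Proposition~\ref{prop:union}, the result of
\cite[Example~4.7]{GHK} extends from finite-dimensional automata to all automata, over
any alphabet. In the same way, Example~\ref{ex:bool} covers image-finite transition
systems with arbitrarily many labels. It also recovers the theorem of \cite{BH} for
finitary functors and extends it to arbitrary $\fL$.
\end{example}

\section{Necessity}\label{sec:nec}

In this section $\cat C$ is complete and cocomplete, and all logic functors have free
algebras.

\subsection{Countermodels}

We first turn a failure of \eqref{eq:SW} into a model. The point is to keep the
modalities from defining new predicates on $F$.

\begin{lemma}\label{lem:model}
Let $(\fL,\rho)$ be a logic for $\fT$, let $F$ be inhabited, and let $f:A\to\fP F$ and
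$t,t':W\to\fT F$. Suppose that \eqref{eq:SW} fails for $u=\fP t\circ\rho_F$ and
$v=\fP t'\circ\rho_F$, and that there is a $\delta:F\to\fT F$ such that $\delta^*$
factors through $f$. Then there is a model on $F+W+W$ whose logical equivalence is not
a $\rho$-bisimulation.

Such a $\delta$ always exists if $\fP1$ is initial and $W$ is inhabited.
\end{lemma}
\begin{proof}
Let $X=F+W+W$, with injections $j_0,j_1,j_2$. Choose $r_0:W\to1\to F$ and define
\[
  r=[\id_F,r_0,r_0]:X\to F,\qquad
  \gamma=\fT j_0\circ[\delta,t,t'],\qquad
  \nu=\fP r\circ f .
\]
Let $s:\Phi\to\fP X$ be the semantics of this model. By naturality of $\rho$,
\begin{equation}\label{eq:three}
  \fP j_0\circ\gamma^*=\delta^*\circ\fL\fP j_0,\qquad
  \fP j_1\circ\gamma^*=u\circ\fL\fP j_0,\qquad
  \fP j_2\circ\gamma^*=v\circ\fL\fP j_0 .
\end{equation}

\medskip\noindent{\sl The formulas define nothing new on $F$.}\;
We have $\fP j_0\circ s\circ\iota=f$ and
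$\fP j_0\circ s\circ\alpha=\delta^*\circ\fL(\fP j_0\circ s)$. Both factor through $f$.
Since $[\iota,\alpha]$ is invertible, $\fP j_0\circ s=f\circ p$ for some $p:\Phi\to A$.

\medskip\noindent{\sl The two copies of $W$ are logically equivalent.}\;
We have $\fP j_1\circ s\circ\iota=\fP r_0\circ f=\fP j_2\circ s\circ\iota$. Moreover,
by \eqref{eq:three},
\[
  \fP j_1\circ s\circ\alpha=u\circ\fL f\circ\fL p
  =v\circ\fL f\circ\fL p=\fP j_2\circ s\circ\alpha .
\]
Hence $j_1\equiv_s j_2$, so $(j_1,j_2)$ factors through $B_s$.

\medskip\noindent{\sl The relation $B_s$ is not a $\rho$-bisimulation.}\;
If $x\equiv_s x'$, then precomposing with $\iota$ gives $r\circ x\equiv_f r\circ x'$,
and so $r\circ x\equiv_{\ov f}r\circ x'$. By \eqref{eq:closure}, $\fP r\circ\ov f$
factors through $\ov s$. If $B_s$ satisfied \eqref{eq:bis}, we would therefore have
\[
  \fP j_1\circ\gamma^*\circ\fL(\fP r\circ\ov f)
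  =\fP j_2\circ\gamma^*\circ\fL(\fP r\circ\ov f).
\]
By \eqref{eq:three} and $r\circ j_0=\id_F$, this reads
$u\circ\fL\ov f=v\circ\fL\ov f$, contrary to assumption.

\medskip
For the last claim, let $\delta$ be a composite $F\to1\to W\xrightarrow{t}\fT F$. Then
$\delta^*$ factors through $\fP1$. If $\fP1$ is initial, the morphism $\fP1\to\fP F$
factors through $f$.
\end{proof}

\subsection{Characterisation of the logic functors}

We use two assumptions.
\begin{itemize}
\item[(I)] Every object of $\cat C$ is inhabited or initial.
\item[(II)] In $\cat A$ there is a morphism $\fP1\to0$ or a morphism $\fL1\to0$.
\end{itemize}
Assumption (I) holds for sets, posets, topological spaces, Stone spaces and modules.
Assumption (II) holds for every $\fL$ when $\fP1$ is initial. This is the case for the
Boolean and linear connections, for modules, for Stone duality, and for posets or
spaces connected to bounded distributive lattices.

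\begin{theorem}\label{thm:exact}
Assume \textup{(I)} and \textup{(II)}, and let $\cat C$ be locally
$\kappa$-presentable. The following are equivalent.
\begin{enumerate}
\item[(a)] For every $\kappa$-accessible $\fT$ and every $\rho:\fL\fP\to\fP\fT$, the
  logic $(\fL,\rho)$ has the Hennessy-Milner property.
\item[(b)] $\fL$ has the Stone-Weierstrass property at every inhabited
  $\kappa$-presentable object.
\end{enumerate}
Without local presentability, the equivalence holds with the words
``$\kappa$-accessible'' and ``$\kappa$-presentable'' deleted.
\end{theorem}
\begin{proof}
{\sl (b) implies (a).}\;
This is Corollary~\ref{cor:acc}. In the version without $\kappa$, use
Theorem~\ref{thm:hm} with $\K=\{X\}$ if $X$ is inhabited. Otherwise $\pi=\pi'$ as before.

\medskip\noindent{\sl (a) implies (b).}\;
Suppose that \eqref{eq:SW} fails for $f:A\to\fP F$ and $u,v:\fL\fP F\to\fP W$, with $F$
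inhabited. Define
\[
  \fT Y=\cat C(F,Y)\cdot\fS\fL\fP F .
\]
Forming copowers of a fixed object preserves colimits. So $\fT$ is $\kappa$-accessible
if $F$ is $\kappa$-presentable. Let $\theta_Y:\fT Y\to\fS\fL\fP Y$ be $\fS\fL\fP g$ on
the summand indexed by $g:F\to Y$. This is natural in $Y$, and hence so is
$\rho_Y=\theta_Y^\sharp:\fL\fP Y\to\fP\fT Y$.

Let $i:\fS\fL\fP F\to\fT F$ be the summand indexed by $\id_F$, so that
$\theta_F\circ i=\id$. For any $e:\fL\fP F\to\fP Y$, the morphism
$\hat e=i\circ e^\sharp:Y\to\fT F$ satisfies
\begin{equation}\label{eq:hat}
  \fP\hat e\circ\rho_F=(\theta_F\circ i\circ e^\sharp)^\sharp=e .
\end{equation}
Thus $t=\hat u$ and $t'=\hat v$ induce $u$ and $v$ as in Lemma~\ref{lem:model}.

It remains to find $\delta$. Since $u\ne v$ and $\fP0$ is terminal, $W$ is not initial.
By (I) it is inhabited, which gives a morphism $\fP W\to\fP1$. By (II), one of the
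composites
\[
  \fL\fP F\xrightarrow{\;u\;}\fP W\to\fP1\to0\to A
  \qquad\text{and}\qquad
  \fL\fP F\to\fL1\to0\to A
\]
exists. Call it $d$, and put $\delta=\hat e$ for $e=f\circ d$. Then
$\delta^*=f\circ d$ by \eqref{eq:hat}, and Lemma~\ref{lem:model} contradicts (a).
\end{proof}

Letting $\fL$ vary gives conditions on the connection alone. For $\kappa=\omega$,
item (ii) below keeps the hypotheses of Theorem~\ref{thm:GHK} on $\fS$ and $\fL$, and
says exactly when the restriction to $\cat C'$ can be dropped.

\begin{corollary}\label{cor:classes}
Let $\cat C$ be locally $\kappa$-presentable and satisfy \textup{(I)}. Let $\cat A$ be
locally presentable with a morphism $\fP1\to0$. Below, $\fT$ ranges over
$\kappa$-accessible functors, $\fL$ over accessible functors, and $F$ over inhabited
$\kappa$-presentable objects.
\begin{enumerate}
\item[(i)] All logics have the Hennessy-Milner property if and only if $\ov f$ factors
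  through $f$ for every $f:A\to\fP F$.
\item[(ii)] Suppose that $\fS$ is faithful, that $\cat C$ has (regular epi,
  mono)-factorisations, and that regular quotients of $\kappa$-presentable objects are
  $\kappa$-presentable. Then all logics for which $\fL$ preserves epis have the
  Hennessy-Milner property if and only if every separating $f:A\to\fP F$ is epic.
\end{enumerate}
\end{corollary}
\begin{proof}
Both conditions are sufficient by Lemma~\ref{lem:SW} and Theorem~\ref{thm:exact}. For
(ii), note that a quotient of an inhabited object is inhabited.

To see necessity in (i), suppose that $\ov f$ does not factor through $f$. Put
$\fL D=\cat A(\ov A,D)\cdot\ov A$, which is accessible. Let $d$ be a composite
$\ov A\to\fP F\to\fP1\to0\to A$. Define $u:\fL\fP F\to\fP F$ to be $f\circ d$ on every
summand. Let $v$ agree with $u$, except that it is $\ov f$ on the summand indexed by
$\ov f$. The morphism $\fL f$ maps each summand to one whose index factors through $f$,
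so $u\circ\fL f=v\circ\fL f$. On the summand indexed by $\id_{\ov A}$, the morphisms
$u\circ\fL\ov f$ and $v\circ\fL\ov f$ are $f\circ d$ and $\ov f$, which differ. So
\eqref{eq:SW} fails.

For necessity in (ii), take $\fL$ to be the identity. For separating $f$,
\eqref{eq:SW} says that $\fS f$ is monic. Since $\fS$ is faithful, $f$ is epic.
\end{proof}

\begin{example}\label{ex:stone}
For the duality between Stone spaces and Boolean algebras, $\cat C'=\cat C$. The
separating morphisms $f:A\to\fP F$ are the surjections, and \eqref{eq:SW} says for them
that $\fL f$ is epic. By Lemma~\ref{lem:SW} and Theorem~\ref{thm:exact}, $\fL$ has the
Hennessy-Milner property for all $\fT$ and $\rho$ if and only if it preserves
surjections onto nontrivial algebras. Not every accessible $\fL$ does so: apply the
construction for Corollary~\ref{cor:classes}(i) to a surjection onto a nontrivial
algebra that has no section. Hence preservation of epis cannot be omitted from
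Theorem~\ref{thm:GHK}.
\end{example}

\begin{example}\label{ex:pml}
Consider positive modal logic \cite[Example~2.6]{GHK}. Here $\fP$ sends a topological
space to its bounded distributive lattice of opens, $\fT$ is the Vietoris functor, and
$\fL D$ is generated by $\Box a$ and $\Diamond a$ for $a\in D$, subject to the axioms of
positive modal logic. Whether $\fL$ preserves epis is left open in
\cite[Remark~4.6]{GHK}. It does not. The reason is the familiar fact that positive
formulas see only the convex hull of a set of successors (cf.\ \cite{KKV}).

Let $F=\{0,1,2\}$ be discrete, and let $f$ be the inclusion into $\fP F$ of the chain
$A=\{\emptyset,\{2\},\{1,2\},F\}$. This map is separating. It is also epic, because $A$
generates $\fP F$ as a Boolean algebra and bounded lattice homomorphisms preserve
complements. The points $t=\{0,2\}$ and $t'=F$ of $\fT F$ agree on $\Box a$ and
$\Diamond a$ for all $a\in A$, but they differ on $\Diamond\{1\}$. So $\fL f$ is not
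epic and \eqref{eq:SW} fails. Lemma~\ref{lem:model} yields a five-point model whose
logical equivalence is not a $\rho$-bisimulation.

The atoms matter here. Without them, De Morgan's laws provide a complement for each
formula, so all formulas define clopen sets. If a successor of $x$ were equivalent to
no successor of $x'$, compactness of $\gamma(x')$ would give a formula $\Box\varphi$
true at $x'$ and false at $x$. Hence the successor sets of equivalent states meet the
same equivalence classes, which implies \eqref{eq:bis}. So atom-free logical
equivalence is a $\rho$-bisimulation on every Vietoris coalgebra.
\end{example}

\begin{remark}\label{rem:II}
Assumption (II) cannot be deleted from Theorem~\ref{thm:exact}. Let
$\cat C=\cat{Set}$, let $\cat A$ be the variety generated by the MV-algebra
$\Luk=\{0,\frac12,1\}$, and let $\fP X=(\Luk)^X$. Let $\fL D$ be the coproduct of
$\Luk$ and the free algebra on the underlying set of $D$. Then \eqref{eq:SW} fails for
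the inclusion $\{0,1\}\to\fP1$: two homomorphisms $\fL\fP1\to\fP1$ can differ on the
generator $\frac12$ alone.

On the other hand, the proof of Theorem~\ref{thm:hm} uses \eqref{eq:SW} only for
$f=\fP g\circ s$. In every model the image of this $f$ contains the constant $\frac12$,
and with this constant every finitary operation on $\Luk$ is a term function. So for
finite $F$ the map $h_f$ is surjective, and so is $\fL h_f$. Thus (a) holds for
$\kappa=\omega$ while (b) fails.
\end{remark}

\subsection{Characterisation of the coalgebra functors}

Over the Boolean and linear connections there is no condition left on $\fL$. We show
that the condition on $\fT$ cannot be weakened. The \emph{size} of a set is its
cardinality, and the size of a vector space is its dimension.

We use two known facts. First, an endofunctor $\fT$ of $\cat{Set}$ is
$\kappa$-accessible if and only if every element of every $\fT X$ lies in the image of
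$\fT g$ for some $g:Y\to X$ with $Y$ of size less than $\kappa$. The same holds for
$\cat{Vec}_\Bbbk$ with $\kappa=\omega$ \cite{AMSW}. Second, the dual of an
infinite-dimensional vector space has strictly larger dimension than the space itself
\cite[Chapter~IX]{Jac}.

\begin{theorem}\label{thm:functor}
Consider the Boolean connection for any $\kappa$, or the linear connection with
$\kappa=\omega$. A functor $\fT$ is $\kappa$-accessible if and only if every logic for
$\fT$ has the Hennessy-Milner property. If $\fT$ is not $\kappa$-accessible, the
property already fails for a logic with a single modality of infinite arity, whose
functor $\fL$ preserves surjections.
\end{theorem}
\begin{proof}
One direction follows from Corollary~\ref{cor:acc} and Examples~\ref{ex:bool}
and~\ref{ex:vec}.

Suppose that $\fT$ is not $\kappa$-accessible. Among the elements $t\in\fT F$ violating
the criterion above, choose one for which $F$ has least size $\mu$. Then
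$\mu\ge\kappa$, and by minimality
\begin{equation}\label{eq:min}
  t\text{ is not in the image of }\fT g\text{ for any }g:Y\to F
  \text{ with }Y\text{ of size less than }\mu .
\end{equation}
Let $\Omega$ be $2$ or $\Bbbk$, respectively, and let $I$ be the underlying set of
$\fP F$. Define the injection $\ev:F\to\Omega^I$ by $\ev(x)_a=a(x)$.

In the Boolean case, let $A\subseteq\fP F$ consist of the sets of size less than
$\kappa$ and their complements. In the linear case, let $A$ be spanned by the
coordinate functionals of a basis of $F$. In both cases the inclusion $f:A\to\fP F$ is
separating. Let $H$ be the set of morphisms $c:F\to\Omega^I$ all of whose coordinates
$c_a$ lie in $A$.

\medskip\noindent{\sl Boolean case: $\fT\ev(t)\ne\fT c(t)$ for all $c\in H$.}\;
Suppose that equality holds, and put $Y=\ev^{-1}(c[F])$. Let $r:\Omega^I\to F$ be a
retraction of $\ev$ that is constant outside $\ev[F]$. Then $t=\fT(r\circ c)(t)$, and
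$r\circ c$ takes at most one value outside $Y$. So $Y$ has size $\mu$ by
\eqref{eq:min}. Choose $j:Y\to F$ with $c\circ j=\ev|_Y$. This map is injective. Pick
$a\subseteq Y$ such that both $a$ and $Y\setminus a$ have size $\mu$. Comparing
$a$-coordinates gives $a=j^{-1}(c_a)$. Hence both $c_a$ and its complement have size
$\mu$, which contradicts $c_a\in A$.

\medskip\noindent{\sl Linear case: $\fT\ev(t)$ is not in the span of
$\{\fT c(t)\mid c\in H\}$.}\;
Suppose that $\fT\ev(t)=\sum_{i=1}^n\xi_i\,\fT c_i(t)$ with $\xi_i\in\Bbbk$ and
$c_i\in H$. Put $M=\sum_i c_i[F]$ and $Y=\ev^{-1}(M)$. Choose a linear retraction $r$
of $\ev$ that vanishes on a complement of $M\cap\ev[F]$ in $M$, so that
$r[M]\subseteq Y$. Then $t=\sum_i\xi_i\,\fT(r\circ c_i)(t)$ lies in the image of
$\fT Y\to\fT F$. So $Y$ has dimension $\mu$ by \eqref{eq:min}. Choose linear maps
$j_i:Y\to F$ with $\sum_i c_i\circ j_i=\ev|_Y$. Every functional on $Y$ is the
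restriction of some $a\in I$, and therefore equals $\sum_i(c_i)_a\circ j_i$. Thus the
dual of $Y$ is a quotient of $A^n$ and has dimension at most $\mu$, which is impossible.

\medskip\noindent{\sl The logic.}\;
In both cases there is therefore a morphism $\lambda:\fT(\Omega^I)\to\Omega$ in
$\cat C$ with
\[
  \lambda(\fT\ev(t))=1
  \qquad\text{and}\qquad
  \lambda(\fT c(t))=0\quad\text{for all }c\in H .
\]
Let $\fL D$ be the free algebra on the set $D^I$. This functor is accessible and
preserves surjections. The generators of $\fL\fP X$ are the morphisms
$c:X\to\Omega^I$, and we set $\rho_X(c)=\lambda\circ\fT c$.

In the linear case let $t'=0$. In the Boolean case let $t'=\fT c_0(t)$ for a constant
map $c_0:F\to F$. Since constant maps $F\to\Omega^I$ belong to $H$, in both cases
$\lambda(\fT c(t'))=0$ for \emph{all} $c:F\to\Omega^I$. Regard $t$ and $t'$ as
morphisms from $W=1$ or $W=\Bbbk$, respectively. The induced $u$ and $v$ agree on $H$,
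so $u\circ\fL f=v\circ\fL f$. They differ on the generator $\ev$, and $\ov f=\id$.
Since $\fP1$ is initial, Lemma~\ref{lem:model} applies.
\end{proof}

For a large class of set functors, one unary modality is enough. Suppose that $\fT$
preserves preimages, that is, pullbacks of injections along arbitrary maps. This holds,
for instance, if $\fT$ preserves weak pullbacks. For $a\subseteq X$ let $\Box a$ be the
image of $\fT a\to\fT X$. Preservation of preimages makes $\Box$ a predicate lifting.

\begin{proposition}\label{prop:taut}
A set functor that preserves preimages is finitary if and only if classical
propositional logic with the single modality $\Box$ has the Hennessy-Milner property.
\end{proposition}
\begin{proof}
One direction is contained in Theorem~\ref{thm:functor}. If $\fT$ is not finitary,
there is a $t_0\in\fT X$ such that $\mathcal F=\{a\subseteq X\mid t_0\in\Box a\}$ has
no finite member. This family is upward closed, and it is closed under finite
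intersections because these are preimages. So a cofinite set belongs to $\mathcal F$ if
and only if it contains $K=\bigcap\mathcal F$.

Let $F=X+\{\infty\}$ and define $h:X\to F$ as follows. If $K$ is finite, $h$ fixes the
points of $K$ and sends all others to $\infty$. If $K$ is infinite, $h$ maps $K$
bijectively onto $K\cup\{\infty\}$ and fixes all other points. In either case:
\begin{itemize}
\item for finite $E\subseteq X$, the set $h^{-1}(E)$ is finite, and it meets $K$ if and
  only if $E$ does;
\item $h^{-1}(X)\notin\mathcal F$.
\end{itemize}
Let $t\in\fT F$ be the image of $t_0$ under the inclusion, and let $t'=\fT h(t_0)$. For
finite $E\subseteq X$, neither of them lies in $\Box E$, and each lies in
$\Box(F\setminus E)$ exactly when $E\cap K=\emptyset$. The sets $E$ and $F\setminus E$
form a separating subalgebra of $\fP F$. But $t\in\Box X$ and $t'\notin\Box X$, so
Lemma~\ref{lem:model} applies.
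\end{proof}

For general set functors, Theorem~\ref{thm:functor} does need modalities of infinite
arity.

\begin{example}\label{ex:rep}
Let $\fT X$ consist of the sequences in $X^\omega$, each cut off just after the first
entry that repeats an earlier one. Injective sequences are not cut off. A map acts
entrywise, followed by cutting off. The injective sequences show that $\fT$ is not
finitary. Two distinct elements of $\fT X$ differ at some position, so they are
distinguished by a map to a finite set. Hence the predicate liftings of finite arity
separate the elements of $\fT X$.

Let $\fT_n$ be the finitary quotient of $\fT$ that retains at most $n+1$ entries. The
quotient map $\fT\to\fT_n$ is bijective at $n$-element sets. By the Yoneda lemma, a
$k$-ary predicate lifting is a subset of $\fT(2^k)$, so it comes from a predicate
lifting for $\fT_{2^k}$. By Corollary~\ref{cor:acc}, Example~\ref{ex:bool} and
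Proposition~\ref{prop:union}, every Boolean logic for $\fT$ given by predicate liftings
of finite arity has the Hennessy-Milner property.
\end{example}

\section{Conclusion}

We asked for which $\fL$ and which $\fT$ logical equivalence is always a
$\rho$-bisimulation. For $\fL$ the answer is the Stone-Weierstrass property at the
objects that support transitions. It is sufficient over any dual adjunction
(Theorem~\ref{thm:hm}) and necessary under (I) and (II) (Theorem~\ref{thm:exact}). For
$\fT$, over the Boolean and linear connections, the answer is accessibility
(Theorem~\ref{thm:functor}).

Some questions remain. Our converses use atoms, and Example~\ref{ex:pml} shows that an
atom-free logic can behave better than the same logic with atoms.
Theorem~\ref{thm:exact} does not cover categories that violate (I), such as nominal
sets, although Theorem~\ref{thm:hm} does. Finally, which set functors have the
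Hennessy-Milner property for all logics with modalities of finite arity?
Proposition~\ref{prop:taut} settles this for functors that preserve preimages, and
Example~\ref{ex:rep} shows that the general answer must be different.

\end{document}
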